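\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ell}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Complete Arnold Diffusion near a Saddle-Center Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study autonomous Hamiltonian systems with $n+1\ge 3$ degrees of freedom that have a homoclinic loop to an equilibrium with one hyperbolic and $n$ elliptic degrees of freedom. The energy is assumed positive definite in the elliptic ones. Each small positive energy level then contains a normally hyperbolic sphere of dimension $2n-1$.

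We prove that a single trajectory accumulates on the whole sphere, provided that the frequencies are non-resonant and the normal variational equation along the loop splits into planar systems, none of them reflectionless. The conclusion persists for nearby frequencies and scattering data. No twist condition is needed, and the Hamiltonian is not perturbed. For a generic scattering matrix, and under a twist condition, we obtain the same conclusion on a part of the sphere whose relative size is independent of the energy.

We apply the results to cubic potentials in any dimension and to the buckled extensible beam.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far Arnold diffusion extends near a homoclinic loop to a saddle-center equilibrium. Slightly above the energy of the equilibrium, the center manifold meets each energy level in an invariant sphere $\Lambda_E$. Typically this sphere carries KAM tori, separated by resonant zones whose dynamics is not understood. A trajectory that passes near $\Lambda_E$, travels along the loop and comes back can redistribute its energy among the elliptic modes. The question is whether, in a given system, these excursions connect all parts of $\Lambda_E$, including the parts that KAM theory does not reach.

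The linearized effect of an excursion is a symplectic matrix $S$, the scattering matrix of the loop. Our results are the following.

(i) Suppose that the frequencies are non-resonant and that $S$ acts on each mode separately, never as a rotation. Then for every small $E>0$ some trajectory accumulates on all of $\Lambda_E$ (Theorem \ref{thm:main}). In the analytic case this excludes every analytic first integral independent of the energy (Corollary \ref{cor:int}).

(ii) For $S$ in an open and dense set of matrices, with non-resonant frequencies and isoenergetic twist, some trajectory accumulates on a part of $\Lambda_E$ in which the distribution of the energy among the modes fills a fixed open set (Theorem \ref{thm:gen} and Proposition \ref{prop:gen}).

We point out some features of (i).
\begin{enumerate}
\item The hypotheses involve only the linearized equations, and can be checked by hand.
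\item The conclusion holds at each fixed small energy. It asserts density, not $\delta$-density with $\delta\to0$ as $E\to0$.
\item Every torus, periodic orbit and resonant zone in $\Lambda_E$ lies in the closure of the same trajectory.
\item The dimension is arbitrary. The hyperbolicity that we need inside $\Lambda_E$ comes from conservation of energy during the excursions, not from a twist of the inner dynamics.
\end{enumerate}

We now discuss earlier work. For two degrees of freedom $\Lambda_E$ is a single periodic orbit. It has transverse homoclinic orbits when $S$ is not a rotation \cite{Ler,MHO}. Grotta Ragazzo \cite{GR} expressed this condition through a reflection coefficient, and Morales-Ruiz and Peris \cite{MP} related it to differential Galois theory.

For more degrees of freedom, Koltsova, Lerman, Delshams and Guti\'errez \cite{KLDG} and Yagasaki \cite{Yag} found transverse connections to KAM tori in the center manifold. The paper \cite{Yag}, which treats systems with an invariant plane and obtains heteroclinic connections between tori, is the closest to ours. Such connections lead to drift by Arnold's mechanism \cite{Arn}. This approach needs a twist condition and gives no information away from the KAM set. Drifting orbits for a saddle-center-center equilibrium were recently constructed in \cite{ADGR}.

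Orbits that are dense in a normally hyperbolic manifold were obtained with blenders by Nassiri and Pujals \cite{NP} and by Paradela \cite{Par}, for suitably chosen or generic perturbations. Blenders were constructed in the three-body problem in \cite{GP}. To our knowledge, density in the whole sphere $\Lambda_E$ was not known for any given saddle-center loop with $n\ge2$.

The proof uses several known ideas. The scattering map is that of \cite{DLS}. The use of Poincar\'e recurrence to turn iterates of scattering maps into trajectories is due to Gidea, de la Llave and Seara \cite{GLS}, and is related to an argument of Brin \cite{Bri}. The covering argument in Lemma \ref{lem:cycle} is of the type used for blenders. We detect hyperbolicity with a monotone quadratic form, as in \cite{Woj}. The new ingredients are the monotonicity identity \eqref{eq:mono} and an induction on the number of excited modes, which reaches the points where action-angle coordinates break down.

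Section \ref{sec:back} fixes the setting and Section \ref{sec:main} states the results. Section \ref{sec:ex} contains examples. The proofs are in Section \ref{sec:proofs}, and a standard lemma on hyperbolic sequences is proved in the Appendix.

\section{Background}\label{sec:back}

\subsection{Local coordinates}
Let $H$ be a $C^\infty$ function on a symplectic manifold $M$ of dimension $2n+2$, with $n\ge2$. Its flow $\Phi^t$ need not be complete. We write $M_E=\{H=E\}$ and assume the following throughout.

\smallskip
\emph{(H1) There is an equilibrium $O$, with $H(O)=0$, at which the quadratic part of $H$ in suitable symplectic coordinates $(x,y,z)\in\R^2\times\C^n$ is}
\[
\lambda xy+Q(z),\qquad Q=\sum_j\omega_jI_j,\quad I_j=\tfrac12|z_j|^2,\quad \lambda,\omega_j>0 .
\]

\emph{(H2) There is an orbit $\gamma$ homoclinic to $O$.}
\smallskip

Put $R_\theta z=(e^{i\theta_j}z_j)_j$. We orient the planes so that the linearized center flow is $R_{t\omega}$.

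We use the standard normal form obtained by straightening the center-stable and center-unstable manifolds and their strong fibers \cite{Fen,SSTC}. For any finite $r$ there are local $C^r$ coordinates, tangent at $O$ to the ones above but not necessarily symplectic, in which
\begin{equation}\label{eq:nf}
\dot x=(\lambda+a)x,\qquad \dot y=-(\lambda+b)y,\qquad \dot z=Z(z)+xy\,c .
\end{equation}
Here $a,b,c$ are $C^r$ functions of $(x,y,z)$, $Z$ is $C^r$, and $a(O)=b(O)=0$. We take $r=10$.

Set $\kappa=\lambda/10$. Since $DZ(0)$ is antisymmetric, we can work in a box $|x|,|y|,|z|\le2\rho$ so small that
\begin{equation}\label{eq:kappa}
|a|,|b|\le\kappa,\qquad \langle Z(z)-Z(z'),z-z'\rangle\le\kappa|z-z'|^2 .
\end{equation}

The center manifold $\{x=y=0\}$ is symplectic. The flow $\phi^t$ of $Z$ on it is Hamiltonian, with Hamiltonian $h(z)=H(0,0,z)=Q(z)+O(|z|^3)$. For small $E>0$ the set
\[
\Lambda_E=\{x=y=0,\ h(z)=E\}
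\]
is an invariant sphere. It consists of the points of $M_E$ whose whole orbit stays in the box. The flow on it preserves a finite measure with positive density. By Poincar\'e's theorem, almost every point of $\Lambda_E$ is recurrent.

For small $z$, the orbits of $(0,y,z)$ and $(x,0,z)$ are asymptotic to that of $(0,0,z)$, in the future and in the past respectively. All three points therefore have the same energy, and
\begin{equation}\label{eq:H}
H=h(z)+xy\,m(x,y,z),\qquad m\neq0,
\end{equation}
for $\rho$ and $|z|$ small.

\subsection{The scattering matrix}
The loop leaves $O$ along the $x$-axis and returns along the $y$-axis. Changing the signs of $x,y$ if needed, we have $\gamma(t_1)=(\rho,0,0)$ and $\gamma(t_2)=(0,\rho,0)$, with $t_1<t_2$. Let
\[
(\rho,y,z)\mapsto\big(x'(y,z),\rho,z'(y,z)\big)
\]
be the Poincar\'e map along $\gamma$, and put $\Sigma(z)=z'(0,z)$. By \eqref{eq:H},
\begin{equation}\label{eq:sign}
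x'(0,z)=\frac{h(z)-h(\Sigma z)}{\rho\,m(x'(0,z),\rho,\Sigma z)} .
\end{equation}

Let $\xi(t)$ solve the variational equation along $\gamma$, with $dH(\xi)=0$. By \eqref{eq:H}, its $y$-component vanishes for $t\le t_1$ and its $x$-component vanishes for $t\ge t_2$. By \eqref{eq:nf}, its $z$-component equals $R_{t\omega}z^-$ for $t\le t_1$ and $R_{t\omega}z^+$ for $t\ge t_2$. The vector $z^-$ determines $\xi$ up to a multiple of $\dot\gamma$. The linear map
\[
S:z^-\mapsto z^+
\]
is the \emph{scattering matrix}.

The hyperbolic components of $\xi$ tend to zero as $t\to\pm\infty$. Hence $z^\pm$ can be computed as limits in the original coordinates, and $S$ is symplectic. Moreover
\begin{equation}\label{eq:DS}
D\Sigma(0)=R_{t_2\omega}\,S\,R_{-t_1\omega}.
\end{equation}

\subsection{Scattering maps}
We call $z\in\Lambda_E$ a \emph{transition point} if
\[
h(\Sigma z)=E,\qquad \frac{d}{dt}\Big|_{t=0}h(\Sigma\phi^tz)\ne0 .
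\]
Near such a point the transition points form a hypersurface of $\Lambda_E$ transverse to the flow. Let $t(z)$ be the small time at which the orbit of $z$ meets this hypersurface. The local \emph{scattering map} is
\[
\sigma_E(z)=\phi^{-t(z)}\,\Sigma\,\phi^{t(z)}(z)\in\Lambda_E .
\]

An \emph{admissible map} is a local diffeomorphism of $\Lambda_E$ that is a finite composition of maps $\phi^t$, $t\in\R$, and local scattering maps. For subsets $A,A'$ of $\Lambda_E$ we write $A\leadsto A'$ if some admissible map sends a point of $A$ into $A'$.

\section{Main results}\label{sec:main}

\subsection{Diffusion over the whole sphere}

\begin{thm}\label{thm:main}
Let $\omega^0\in(0,\infty)^n$ have rationally independent components. Let $S^0=S_1\oplus\dots\oplus S_n$, where $S_j\in SL(2,\R)$ acts on $z_j$, and suppose that no $S_j$ is a rotation. Then $(\omega^0,S^0)$ has a neighborhood with the following property.

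If $H$ satisfies (H1) and (H2), and $(\omega,S)$ lies in this neighborhood, there is $E_0>0$ such that, for every $0<E<E_0$, some trajectory in $M_E$ has an $\omega$-limit set containing $\Lambda_E$. More precisely, for any sequence of open subsets of $M_E$ that meet $\Lambda_E$, some trajectory visits them in the given order.
\end{thm}

\begin{cor}\label{cor:int}
Under these hypotheses, every continuous first integral on $M_E$, $0<E<E_0$, is constant on $\Lambda_E$. If $M$ is connected and the system is real-analytic, every real-analytic first integral $F$ satisfies $dF\wedge dH\equiv0$.
\end{cor}

\begin{rem}
We may replace $M$ by any neighborhood of $\gamma\cup\{O\}$. So for small $E$ the trajectory can be kept in that neighborhood for all positive times.

The condition on the $S_j$ cannot be dropped. An uncoupled oscillator has $S_j=\mathrm{Id}$, and its action is conserved.
\end{rem}

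\subsection{General scattering matrices}
Where $z_j\ne0$ we use the coordinates
\[
e_j=\omega_jI_j,\qquad \tau_j=\arg(z_j)/\omega_j ,
\]
in which the linearized flow is $\dot e_j=0$, $\dot\tau_j=1$. Put
\[
\Delta=\Big\{e:\ e_j>0,\ \sum_je_j=1\Big\},\qquad \beta(z)=\frac{d}{dt}\Big|_{t=0}Q(SR_{t\omega}z).
\]
For $e,e'\in\Delta$ we write $e\to e'$ if some $z$ satisfies $e(z)=e$, $e(Sz)=e'$ and $\beta(z)\ne0$.

\begin{defn}
A point $p$ with $e(p)\in\Delta$ is a \emph{regular return} if $e(Sp)=e(p)$, $\beta(p)\ne0$, and the matrix $K=\big(\partial e_j(Sz)/\partial\tau_k\big)$ is invertible at $p$. Its \emph{class} $\mathcal C(p)$ is the set of $e\in\Delta$ that are joined to $e(p)$ by finite sequences of arrows in both directions.
\end{defn}

By the implicit function theorem, $e\to e'$ for all $e,e'\in\Delta$ near $e(p)$. So $\mathcal C(p)$ contains a neighborhood of $e(p)$ in $\Delta$.

When $\omega$ has rationally independent components, the Birkhoff normal form on the center manifold is $\omega\cdot I+\frac12BI\cdot I+O(|z|^5)$, with $B$ symmetric.

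\begin{thm}\label{thm:gen}
Assume (H1), (H2), that $\omega$ has rationally independent components, and that
\begin{equation}\label{eq:iso}
\det\begin{pmatrix}B&\omega\\ \omega^T&0\end{pmatrix}\ne0 .
\end{equation}
Let $p$ be a regular return and let $\mathcal C'\subset\mathcal C(p)$ be compact. Then for every sufficiently small $E>0$ some trajectory in $M_E$ has an $\omega$-limit set containing
\[
\{z\in\Lambda_E:\ e(z)/Q(z)\in\mathcal C'\}.
\]
\end{thm}

\begin{prop}\label{prop:gen}
For each $\omega$, the matrices that have a regular return form an open and dense subset of $Sp(2n,\R)$.
\end{prop}

\begin{rem}
For a general $S$ we do not obtain the whole sphere, because we use only homoclinic orbits that go once around the loop. Neither theorem gives an estimate of the diffusion time.
\end{rem}

\subsection{From admissible maps to trajectories}
The next lemma is a variant of the shadowing theorem of \cite{GLS}. We include a proof, since we need infinitely many visits with errors tending to zero.

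\begin{lem}\label{lem:shadow}
Let $E>0$ be small. Let $X\subset\Lambda_E$ be a non-empty open set such that $A\leadsto A'$ for all non-empty open $A,A'\subset X$. Then, for any sequence $N_1,N_2,\dots$ of open subsets of $M_E$ that meet $X$, some trajectory visits them in order, at times tending to infinity. In particular, some $\omega$-limit set contains $X$.
\end{lem}

\section{Examples}\label{sec:ex}

Consider a Hamiltonian of the form kinetic plus potential energy, with coordinates $(u,q_1,\dots,q_n)$. Suppose that the $u$-axis is invariant and carries a loop, and that the normal variational equation along the loop is
\[
\ddot q_j+\big(\omega_j^2+U_j(t)\big)q_j=0,\qquad U_j(\pm\infty)=0 .
\]
Then $S$ is a direct sum. The block $S_j$ is a rotation exactly when the solution asymptotic to $e^{i\omega_jt}$ at $-\infty$ is asymptotic to a multiple of $e^{i\omega_jt}$ at $+\infty$. This means that the reflection coefficient vanishes.

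We use a classical fact \cite[\S25]{LL}. For $k>0$ and real $\nu$, the equation
\[
\psi''+(k^2+\nu\sech^2s)\psi=0
\]
is reflectionless if and only if $\nu=\ell(\ell+1)$ for an integer $\ell\ge0$.

\subsection{Cubic potentials}
Let
\begin{equation}\label{eq:HH}
H=\frac{\dot u^2}2-\frac{u^2}2+\frac{u^3}3+\frac12\sum_{j=1}^n\Big(\dot q_j^2+(\omega_j^2+c_ju)\,q_j^2\Big).
\end{equation}
The loop is $u=\frac32\sech^2(t/2)$. With $s=t/2$ we get $k=2\omega_j$ and $\nu=6c_j$.

\begin{cor}
Suppose that the $\omega_j$ are rationally independent and that no $6c_j$ belongs to $\{0,2,6,12,20,\dots\}$. Then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:int} hold for \eqref{eq:HH}.
\end{cor}

For instance, one can take $n=2$, $\omega=(1,\sqrt2)$ and $c_1=c_2=-1$. Terms of order at least three in $q$ may be added without affecting the conclusion.

\subsection{The buckled beam}
Consider the equation
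\[
w_{tt}+w_{xxxx}+\Big(\Gamma-\frac2\pi\int_0^\pi w_x^2\,dx\Big)w_{xx}=0
\]
on $(0,\pi)$, with hinged ends and $1<\Gamma<4$. Homoclinic and heteroclinic behavior in this model was studied in \cite{Yag01}. Writing $w=\sum q_j\sin jx$, we obtain
\[
\ddot q_j+j^2\Big(j^2-\Gamma+\sum_kk^2q_k^2\Big)q_j=0 .
\]
Any finite set of modes spans an invariant Hamiltonian subsystem.

The first mode has the loop $q_1=\sqrt2\lambda\sech\lambda t$, with $\lambda^2=\Gamma-1$. For $j\ge2$ we find $\omega_j=j\sqrt{j^2-\Gamma}$ and $\nu=2j^2$. So mode $j$ reflects unless $j^2$ is a triangular number, that is, unless $j=6,35,204,\dots$.

The functions $\Gamma\mapsto\omega_j$ have distinct branch points, so they are linearly independent. By analyticity, their values are rationally independent for all but countably many $\Gamma$.

\begin{cor}
For all but countably many $\Gamma\in(1,4)$ the following holds. Let $\mathcal J$ be a finite set of at least two integers $j\ge2$ whose squares are not triangular. For every sufficiently small $E>0$, some solution of energy $E$, supported on the modes $\{1\}\cup\mathcal J$, comes arbitrarily close to every state of energy $E$ supported on $\mathcal J$.
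\end{cor}

In particular, along this solution each mode of $\mathcal J$ carries an arbitrarily large fraction of the energy infinitely often.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:shadow}}

\subsubsection{One excursion}\label{sss:exc}
Let $z_0\in\Lambda_E$ be a recurrent transition point, and let $z_1$ lie on its orbit. Let $\ell$ be a $C^1$ arc in $M_E$ that starts at a point $(0,y_0,z_1)$, $|y_0|<\rho$, and enters $\{x>0\}$ transversally. We parametrize it by $s=x$.

\smallskip
\emph{Claim. There are $s_k\to0$ such that the orbit of $\ell(s_k)$ reaches a point $(0,\rho,z'_k)$ with $z'_k\in\Lambda_E$ and $z'_k\to\Sigma z_0$.}
\smallskip

Consider the orbit of $\ell(s)$ while it stays in the box with $x\le\rho$. By \eqref{eq:nf} and \eqref{eq:kappa},
\[
t\le\frac{\log(\rho/s)}{\lambda-\kappa},\qquad |y(t)|\le C\rho e^{-(\lambda-\kappa)t},\qquad |x(t)y(t)|\le Cse^{2\kappa t}.
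\]
We have $3\kappa/(\lambda-\kappa)=1/3$, so Gronwall's inequality gives
\[
|z(t)-\phi^tz_1|\le C(1+t)\,s\,e^{3\kappa t}\le C's^{1/2}.
\]
Thus, for small $s$, the orbit stays in the box until it reaches $\{x=\rho\}$, at a time $T(s)$. The function $T$ is continuous, and $T(s)\to\infty$ as $s\to0$. At the exit point $(\rho,y_s,z_s)$ we have
\[
y_s\to0,\qquad z_s-\phi^{T(s)}z_1\to0\qquad(s\to0).
\]

Fix a small $\eps>0$. By \eqref{eq:sign} and the definition of a transition point, the numbers $x'(0,\phi^{\pm\eps}z_0)$ are non-zero and have opposite signs. By recurrence there are $T_k\to\infty$ with $\phi^{T_k}z_1\to z_0$.

For large $k$, choose an interval of values of $s$ that $T$ maps onto $[T_k-\eps,T_k+\eps]$, with endpoints going to endpoints. These intervals tend to $0$. For large $k$ the function $x'(y_s,z_s)$ has opposite signs at the two endpoints, so it vanishes at some $s_k$ in between.

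The orbit of $\ell(s_k)$ then reaches a point $(0,\rho,z_k')$, and $h(z'_k)=E$ by \eqref{eq:H}. Every limit point of $z'_k$ has the form $\Sigma\phi^tz_0$ with $|t|\le\eps$. Letting $\eps\to0$ along a diagonal sequence proves the claim.

\subsubsection{An invariant set}
For an open set $U\subset M_E$, let $\mathcal A(U)$ be the union of the $\phi$-orbits of all $z\in\Lambda_E$ such that some forward image of $U$ contains a point $(0,y,z)$ with $|y|<\rho$. This set is open in $\Lambda_E$ and invariant under $\phi$.

\emph{Its closure is mapped into itself by every admissible map.} It suffices to consider a transition point $z\in\overline{\mathcal A(U)}$, and to show that $\Sigma z\in\overline{\mathcal A(U)}$.

The transition points near $z$ form a local section of the flow, and almost every orbit is recurrent. Hence $z$ is a limit of recurrent transition points $z_0\in\mathcal A(U)$. For such $z_0$, some forward image of $U$ is a neighborhood in $M_E$ of a point $(0,y_0,z_1)$ as above. Since $dh(z_1)\ne0$, this neighborhood contains an arc $\ell$ to which the claim applies. Therefore $\Sigma z_0\in\overline{\mathcal A(U)}$, and we let $z_0\to z$.

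It follows from the hypothesis on $X$ that, if $\mathcal A(U)$ meets $X$, then it is dense in $X$.

\subsubsection{Nested neighborhoods}
Let $U_0$ be a relatively compact open subset of $M_E$ that meets $X$. Suppose that $U_{k-1}$ has been constructed and that $\mathcal A(U_{k-1})$ meets $X$.

The open set $\mathcal A(U_{k-1})\cap X\cap N_k$ is then non-empty, so it contains a recurrent point $z$. Some $m\in U_{k-1}$ has an orbit that is asymptotic, up to a time shift, to the orbit of $z$. Hence $\Phi^{T_k}(m)\in N_k$ for a time $T_k$ as large as we wish.

Let $U_k$ be an open neighborhood of $m$ with $\overline{U_k}\subset U_{k-1}\cap\Phi^{-T_k}(N_k)$. Then $z\in\mathcal A(U_k)\cap X$, and the induction continues. Any point of $\bigcap_k\overline{U_k}$ has the required trajectory.

For the last assertion, let $(N_k)$ list infinitely often each element of a countable base of $M_E$ that meets $X$. \qed

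\subsection{The limit system}\label{ss:limit}
In the rest of the section $(\omega,S)$ denotes the reference data: $(\omega^0,S^0)$ for Theorem \ref{thm:main}, and the data of $H$ for Theorem \ref{thm:gen}. For Theorem \ref{thm:main}, the words ``for small $E$'' mean ``for all $H$ with data close enough to the reference data, and all $E$ below a threshold depending on $H$''. Each step below uses finitely many approximations, so these requirements are compatible.

Rescale $z$ by $\sqrt E$, and identify $\Lambda_E$ by radial projection with the ellipsoid $\Ell=\{Q=1\}$. As $E\to0$, the rescaled $Z$ and $\Sigma$ converge in $C^2$ to their linear parts, and the rescaled $h$ converges in $C^2$ to its quadratic part. The rotations in \eqref{eq:DS} are limits of flow maps, so they can be absorbed into admissible maps. We may therefore compute as if $D\Sigma(0)=S$.

Let $z\in\Ell$ satisfy $Q(Sz)=1$ and $\beta(z)\ne0$. Near $z$ we define $\sigma$ as we defined $\sigma_E$, with $R_{t\omega}$, $S$, $Q$ in place of $\phi^t$, $\Sigma$, $h$. Since $S$ is symplectic,
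\[
\frac d{dt}\Big|_{t=0}Q(S^{-1}R_{t\omega}Sz)=-\beta(z)\neq0 .
\]
So $S$ maps one local section of the flow onto another, and $\sigma$ is a local diffeomorphism of $\Ell$.

A \emph{word} is a finite composition of rotations $R_\theta$ and of such maps $\sigma$. In the proof of Theorem \ref{thm:gen} we also allow the twist maps
\[
W_T(z)=R_{TBI(z)}z,\qquad T>0 .
\]
Words commute locally with the flow $R_{t\omega}$.

\begin{lem}\label{lem:approx}
Let $w$ be a word defined near a point of $\Ell$. This point has a neighborhood such that, for every $\eps>0$ and for small $E$, some admissible map is $\eps$-close to $w$ in $C^1$ on that neighborhood.
\end{lem}

\begin{proof}
By Kronecker's theorem, $R_\theta$ is close to $R_{t\omega}$ for a suitable fixed $t$, and this map is close to $\phi^t$ for small $E$. The implicit function theorem shows that $\sigma_E$ is $C^1$-close to $\sigma$.

For $W_T$ we pass to Birkhoff coordinates. After rescaling, this change of variables is $C^2$-close to the identity. The Hamiltonian becomes $\omega\cdot I+\frac E2BI\cdot I$, plus a remainder whose $C^2$ norm is $O(E^{3/2})$.

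The flow of the normal form is $\Psi^t(z)=R_{t\omega+tEBI(z)}z$. It is bounded in $C^2$, together with its inverse, for $|t|\le 2T/E$. Variation of constants shows that $\phi^t$ is $O(\sqrt E)$-close to $\Psi^t$ in $C^1$ for these times.

The linear flow on the torus is minimal. So there is $L$, depending only on $\eps$, such that every interval of length $L$ contains a time $t$ with $R_{t\omega}$ as close to the identity as we need. Choosing such a $t$ in $[T/E,T/E+L]$ makes $\Psi^t$ close to $W_T$.
\end{proof}

\subsection{Controlled cycles}
The \emph{support} of $p\in\Ell$ is $J=\{j:p_j\ne0\}$. Fix $j_0\in J$, and let $D$ be the local section $\{\arg z_{j_0}=\arg p_{j_0}\}$ through $p$. On $D$ we use coordinates $v=(v^\parallel,v^\perp)$ centered at $p$. Here $v^\parallel$ consists of the $e_j,\tau_j$ with $j\in J\setminus\{j_0\}$, and $v^\perp=(z_j)_{j\notin J}$. A word that maps $p$ near $p$ induces a map of $D$, by projection along the flow.

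\begin{defn}
A \emph{controlled cycle} at $p$ is a smooth family of words $w_s$, with $s$ near $0$ in a Euclidean space and $w_0(p)=p$, whose induced maps $g_s$ have the following properties.
\begin{itemize}
\item[(a)] $P=Dg_0(0)$ has no eigenvalue of modulus one.
\item[(b)] The map $s\mapsto g_s(0)^\parallel$ is a submersion at $s=0$.
\item[(c)] If $|J|<n$, then each $g_s$ preserves $\{v^\perp=0\}$ and $P$ is block diagonal. Its $v^\perp$-block has eigenvalues both inside and outside the unit circle.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:cycle}
Suppose that there is a controlled cycle at $p$. Then $p$ has a neighborhood $N$ in $\Ell$, independent of $E$, with the following properties.
\begin{enumerate}
\item If $|J|=n$, then for small $E$ we have $A\leadsto A'$ for all non-empty open $A,A'\subset N$.
\item If $|J|<n$, there is a compact set $\mathcal K\subset\Ell$, independent of $E$, all of whose points have support strictly containing $J$. For small $E$ we have $A\leadsto\mathcal K$ and $\mathcal K\leadsto A$ for every non-empty open $A\subset N$.
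\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta,C,\mu$ be constants for which Lemma \ref{lem:hyp} holds for both $P$ and $P^{-1}$. Choose $r$ so that, for $|s|\le r$, the maps $g_s^{\pm1}$ are defined on $|v|\le 2r$ and have derivatives within $\eta/2$ of $P^{\pm1}$.

Let $\delta\ll r$, and put $\mathcal B=\{|v^\parallel|<\delta,\ |v^\perp|<\delta\}$. We have $\partial_sg_s^{-1}(0)=-P^{-1}\partial_sg_s(0)$ at $s=0$, so (b) also holds for the inverse maps. By the implicit function theorem, for each $v\in\overline{\mathcal B}$ there are $|s|,|s'|\le r$ with
\[
g_s(v)^\parallel=0,\qquad g_{s'}^{-1}(v)^\parallel=0 .
\]
By compactness, finitely many parameters suffice to make these components smaller than $\delta/2$ for all $v\in\overline{\mathcal B}$.

Approximate the corresponding words by Lemma \ref{lem:approx}, and project along $\phi^t$ onto $D$. For small $E$ we obtain a finite family $\mathcal G$ of maps such that:
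\begin{itemize}
\item each $g\in\mathcal G$ satisfies $\|Dg^{\pm1}-P^{\pm1}\|\le\eta$ on $|v|\le r$;
\item for each $v\in\mathcal B$ there are $g,g'\in\mathcal G$ for which $g(v)$ and $g'^{-1}(v)$ have $|v^\parallel|<\delta$ and $|v^\perp|\le C_1\delta$.
\end{itemize}
The constant $C_1$ is independent of $\delta$ and $E$, by (c). Every finite orbit of $\mathcal G$ is realized by an admissible map. We choose $N$ so that it projects into $\mathcal B$ for small $E$. It then suffices to consider open subsets $A,A'$ of $\mathcal B$.

(1) Take $a_0\in A$ and $b_0\in A'$. Here there is no $v^\perp$. So $\mathcal G$ has an infinite forward orbit $(a_t)$ and an infinite backward orbit $(b_{-t})$, both contained in $\mathcal B$. The sequence
\[
a_0,\dots,a_{k-1},\,b_{-k},\dots,b_0
\]
is an orbit except for one error, of size at most $2\delta$. Lemma \ref{lem:hyp}, with $\xi=0$, gives a true orbit whose first and last points are $O(\delta\mu^k)$-close to $a_0$ and $b_0$. For large $k$ it goes from $A$ to $A'$.

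(2) Take $a_0\in A$. As long as $a_t\in\mathcal B$, choose the next map so that $|a_{t+1}^\parallel|<\delta$. If the orbit leaves $\mathcal B$, it does so at a point with $\delta\le|v^\perp|\le C_1\delta$.

Suppose that it never leaves. Let $\Pi^u$ be the unstable projection of $P$. Choose $\xi$ in the unstable space of the $v^\perp$-block, with $|\xi|=2\|\Pi^u\|\delta$. Lemma \ref{lem:hyp}, applied to $a_0,\dots,a_k$, gives an orbit $(u_t)$ with
\[
|u_0-a_0|\le C|\xi|\mu^k,\qquad \Pi^u(u_k-a_k)=\xi,\qquad |u_k-a_k|\le C|\xi| .
\]
Since $P$ is block diagonal, $|u_k^\perp-a_k^\perp|\ge2\delta$, and so $|u_k^\perp|\ge\delta$. For large $k$ we have $u_0\in A$.

In both cases we reach
\[
\mathcal K=\{v\in D:\ |v|\le C_2\delta,\ |v^\perp|\ge\delta\},
\]
where $C_2$ is independent of $\delta$ and $E$. For small $\delta$, the points of $\mathcal K$ have support strictly containing $J$. The same argument for the inverse maps gives $\mathcal K\leadsto A$, after enlarging $C_2$.
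\end{proof}

\subsection{Good points}\label{ss:good}
Suppose that we have a controlled cycle at a point $p_*$ of full support. Let $N_*$ be the neighborhood given by Lemma \ref{lem:cycle}(1).

We call $z\in\Ell$ \emph{good} if it has a neighborhood $N$ such that, for small $E$, every non-empty open $A\subset N$ satisfies $A\leadsto N_*$ and $N_*\leadsto A$. The point $p_*$ is good. Admissible maps are local diffeomorphisms, so they carry open sets to open sets. This gives the following three facts.

\begin{itemize}
\item[(G1)] If one word sends $z$ to a good point, and another sends a good point to $z$, then $z$ is good. This follows from Lemma \ref{lem:approx}.
\item[(G2)] If $p$ has a controlled cycle, $|J|<n$, and all points with support strictly containing $J$ are good, then $p$ is good. Indeed, the set $\mathcal K$ of Lemma \ref{lem:cycle}(2) is covered by finitely many neighborhoods as in the definition.
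\item[(G3)] A compact set of good points has an open neighborhood $X$ that satisfies the hypothesis of Lemma \ref{lem:shadow} for small $E$.
\end{itemize}

To prove (G3), let $X$ be a finite union of neighborhoods as in the definition, covering the compact set. Given non-empty open $A,A'\subset X$, one admissible map sends an open part of $A$ onto an open set $A_1\subset N_*$. Another sends an open set $A_1'\subset N_*$ into $A'$. Finally, $A_1\leadsto A_1'$ by Lemma \ref{lem:cycle}(1).

\subsection{Proof of Theorem \ref{thm:main}}
Rotations are words. Using the singular value decomposition of each block, we may therefore assume that $S_j=\mathrm{diag}(s_j,s_j^{-1})$, with $s_j>1$.

\subsubsection{Positive steps}
In the coordinates $(e_j,\tau_j)$ the map $S_j$ reads
\[
e_j'=e_j\,\alpha_j(\tau_j),\qquad \frac{d\tau_j'}{d\tau_j}=\frac1{\alpha_j(\tau_j)},
\]
where
\[
\alpha_j(\tau)=s_j^2\cos^2\omega_j\tau+s_j^{-2}\sin^2\omega_j\tau .
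\]
Every value in $(s_j^{-2},s_j^2)$ is taken by $\alpha_j$ at a point where $\dot\alpha_j>0$.

Fix a non-empty $J$. Let $\Delta_J$ be the set of vectors $e$ with support $J$, non-negative entries and sum $1$. Suppose that $e,e'\in\Delta_J$ satisfy $s_j^{-2}<e_j'/e_j<s_j^2$ for all $j\in J$. Then there is $z\in\Ell$ with $e(z)=e$, $e(Sz)=e'$, and $\dot\alpha_j>0$ for all $j\in J$. At this point
\[
\beta=\sum_{j\in J}e_j\dot\alpha_j>0,
\]
so $\sigma$ is defined in a full neighborhood of $z$ in $\Ell$. We call this a \emph{positive step} from $e$ to $e'$.

Since $\Delta_J$ is connected, any two of its points are joined by finitely many positive steps. Inserting rotations, we see that \emph{any two points of $\Ell$ with the same support are joined by a word}.

\subsubsection{A monotone quadratic form}
At a point with support $J$, the tangent space to $\Ell$ modulo the flow is $V\oplus\C^{J^c}$, where
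\[
V=\Big\{(\delta e,\delta\tau)\in\R^J\times\R^J:\ \sum_j\delta e_j=0\Big\}\Big/\ \R\,(0,\mathbf 1).
\]
Rotations act trivially on $V$. The quadratic form $q=\sum_{j\in J}\delta e_j\,\delta\tau_j$ is well defined on $V$.

Consider a positive step. Its derivative preserves the splitting, because $\sigma$ commutes with the sign change of each $z_j$. On the plane $z_j$, $j\notin J$, it acts as $S_j$. On $V$ it acts by
\begin{equation}\label{eq:step}
\delta e_j'=\alpha_j\,\delta e_j+e_j\dot\alpha_j\,\delta\tau_j,\qquad \delta\tau_j'=\delta\tau_j/\alpha_j .
\end{equation}
Here $\delta\tau$ is the representative for which $\sum_j\delta e'_j=0$. It exists and is unique because $\beta\ne0$. Multiplying the two equations and summing gives
\begin{equation}\label{eq:mono}
q'-q=\sum_{j\in J}\frac{e_j\dot\alpha_j}{\alpha_j}\,\delta\tau_j^2\ \ge0 .
\end{equation}
Equality forces $\delta\tau=0$. In that case $\delta\tau'=0$ and $\delta e_j'/e_j'=\delta e_j/e_j$.

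\subsubsection{A controlled cycle for every support}
Choose a closed sequence of positive steps $e^0,e^1,\dots,e^m=e^0$ in $\Delta_J$, with $m\geq1$, such that the vectors $e^t$ span $\R^J$. When $|J|=1$, one step from the unique point of $\Delta_J$ to itself will do.

Insert rotations of the modes in $J$ so as to obtain a word $w_0$ that fixes a point $p_J$ with $e(p_J)=e^0$. Its derivative $P$ is block diagonal. The block on $z_j$, $j\notin J$, is $S_j^m$, which is hyperbolic.

On $V$ we have $q(Pv)\ge q(v)$. Suppose that equality holds for some $v$. Then it holds at every step. So $\delta\tau=0$ at every step, and the numbers $\zeta_j=\delta e_j^t/e_j^t$ do not depend on $t$. Conservation of energy gives
\[
\sum_{j\in J}e_j^t\,\zeta_j=0\qquad\text{for all }t .
\]
Since the $e^t$ span $\R^J$, we get $\zeta=0$, and hence $v=0$.

Thus $q\circ P-q$ is positive definite on $V$. Its Hermitian extension would vanish on a complex eigenvector of $P$ with eigenvalue of modulus one. So there is no such eigenvalue, and (a) holds.

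To define $w_s$, insert small additional rotations of the modes in $J$ just before and just after the last step. By \eqref{eq:step}, and since $e_j\dot\alpha_j\ne0$, the first rotation produces every variation $\delta e'$ with sum zero. The second produces every variation of $\tau'$. This proves (b), and (c) holds by construction.

\subsubsection{Conclusion}
Take $p_*=p_{\{1,\dots,n\}}$. By (G1), all points of full support are good.

Suppose that $|J|<n$ and that all points with support strictly containing $J$ are good. Then $p_J$ is good by (G2), and all points with support $J$ are good by (G1). By descending induction on $|J|$, every point of $\Ell$ is good.

Now (G3), applied to $\Ell$, and Lemma \ref{lem:shadow} prove the theorem. \qed

\subsection{Proof of Corollary \ref{cor:int}}
A continuous first integral $F$ is constant on the closure of any trajectory. So it equals a constant $c_E$ on $\Lambda_E$, and hence on the stable manifold of $\Lambda_E$.

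Now let the system and $F$ be analytic. Transition points exist for small $E$, by the construction of positive steps. Choose a recurrent one, $z_0$.

Let $\ell$ be an analytic arc in $M_E$ that starts at $(0,0,z_0)$ and enters $\{x>0\}$ transversally. By the claim in \S\ref{sss:exc}, it contains points of the stable manifold that accumulate at its origin. Hence $F=c_E$ on $\ell$. Such arcs fill an open subset of $M_E$, and $dF\wedge dH$ vanishes there.

This holds for all $E$ in an interval. By Fubini's theorem, the analytic form $dF\wedge dH$ vanishes on a set of positive measure, and so it vanishes identically. \qed

\subsection{Proof of Theorem \ref{thm:gen}}
We construct a controlled cycle at the regular return $p$. Hyperbolicity comes here from combining transversality with torsion, as in \cite{CG}. Let
\[
w_0=R_\theta\circ W_T\circ\sigma,
\]
with $\theta$ chosen so that $w_0(p)=p$.

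Write a vector of $V$ as $(u,v)$, where $u=\delta e$ and $v$ is the class of $\delta\tau$. The derivative of $\sigma$ has the form
\[
(u,v)\mapsto(L_1u+L_2v,\ L_3u+L_4v).
\]
The block $L_2$ is invertible. Indeed, if $u=0$ and $L_2v=0$, then the representative of $v$ that is tangent to $\{Q\circ S=1\}$ lies in the kernel of $K$, and so it is zero.

The derivative of $W_T$ is $(u,v)\mapsto(u,v+T\tilde Bu)$, where $\tilde B_{jk}=B_{jk}/(\omega_j\omega_k)$. Condition \eqref{eq:iso} says exactly that $\tilde B$ is invertible as a map from the $u$-space to the $v$-space.

Suppose that $P(u,v)=\zeta(u,v)$ for a complex vector $(u,v)$, with $|\zeta|=1$. Then
\[
\zeta u=L_1u+L_2v,\qquad \zeta v=L_3u+L_4v+T\zeta\tilde Bu .
\]
The first equation gives $|v|\le C|u|$, and the second then gives $T|u|\le C'|u|$. The constants do not depend on $T$. So for large $T$ we have $u=v=0$, and (a) holds.

We obtain $w_s$ by inserting small rotations at the beginning and at the end of $w_0$. Property (b) follows from the invertibility of $L_2$.

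Take $p_*=p$. By the definition of $\mathcal C(p)$ and by (G1), every $z\in\Ell$ with $e(z)\in\mathcal C(p)$ is good. We apply (G3) to the compact set $\{z\in\Ell:e(z)\in\mathcal C'\}$, and conclude by Lemma \ref{lem:shadow}. \qed

\subsection{Proof of Proposition \ref{prop:gen}}
Openness follows from the implicit function theorem, applied to the equation $e(Sz)=e(z)$ in the unknown $\tau$, with $e(z)$ fixed.

To prove density, we use the following fact \cite[Lemma 3.2]{SZ}: every loop in the set $\{\Psi\in Sp(2n,\R):\det(\Psi-\mathrm{Id})\ne0\}$ is contractible in $Sp(2n,\R)$. The loop $t\mapsto e^{it}S$, $0\le t\le2\pi$, is not contractible. Hence some $\Psi=e^{it}S$ fixes a non-zero vector $p$. After conjugating $\Psi$ by a symplectic matrix close to the identity, and rescaling $p$, we may assume that $e(p)\in\Delta$.

The stabilizer of $p$ in $Sp(2n,\R)$ is a connected Lie group. The quantity $\beta(p)\det K(p)$, computed with an element of this group in place of $S$, is an analytic function on it.

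This function is not identically zero. Take a direct sum of planar shears, where the $j$-th shear fixes $p_j$ and all have the same sign. Then $K$ is diagonal with non-zero entries of one sign, and $\beta$ is their sum.

So the function is non-zero at some $\Psi'$ arbitrarily close to $\Psi$ in the stabilizer. The point $p$ is then a regular return for $e^{-it}\Psi'$, which is close to $S$. \qed

\appendix
\section{Hyperbolic sequences}

\begin{lem}\label{lem:hyp}
Let $P$ be a linear automorphism of $\R^d$ with no eigenvalue of modulus one, and let $\Pi^s,\Pi^u$ be its stable and unstable projections. There are $\eta>0$, $C\ge1$ and $0<\mu<1$ with the following property.

Let $g_0,\dots,g_{k-1}$ be $C^1$ maps defined on $|v|\le r$, with $\|Dg_t-P\|\le\eta$. Let $|v_t|\le r/2$ for $0\le t\le k$, and put $\eps_t=v_{t+1}-g_t(v_t)$. Let $\xi\in\Pi^u\R^d$, and suppose that $|\xi|+\sum_t|\eps_t|\le r/(2C)$. Then there is a sequence $u_{t+1}=g_t(u_t)$ with $\Pi^u(u_k-v_k)=\xi$ and
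\[
|u_t-v_t|\le Cm_t,\qquad m_t=|\xi|\mu^{k-t}+\sum_i|\eps_i|\mu^{|t-i|}.
\]
\end{lem}

\begin{proof}
We may assume that the $m_t$ are positive, since otherwise $u_t=v_t$ works. Choose $\mu$ so that $\|P^i\Pi^s\|$ and $\|P^{-i}\Pi^u\|$ are $O(\mu^{2i})$ for $i\ge0$. Put $d_t=u_t-v_t$ and
\[
n_i(d)=g_i(v_i+d)-g_i(v_i)-Pd-\eps_i .
\]
It suffices to solve
\[
d_t=P^{t-k}\xi+\sum_{0\le i<t}P^{t-1-i}\Pi^sn_i(d_i)-\sum_{t\le i<k}P^{t-1-i}\Pi^un_i(d_i).
\]
We use the norm $\|d\|=\max_t|d_t|/m_t$. Note that $|\eps_i|\le m_i\le\mu^{-|t-i|}m_t$. Hence there is $C_0\geq 1$, depending only on $P$ and $\mu$, such that the right side has norm at most $C_0(1+\eta\|d\|)$ and Lipschitz constant at most $C_0\eta$.

With $C=2C_0$ and $\eta=1/(2C_0)$, it defines a contraction of the ball $\|d\|\le C$. On this ball all the points $v_t+d_t$ lie in the domain of the maps.
\end{proof}

\begin{thebibliography}{KLDG05}

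\bibitem[ADGR26]{ADGR}
R.~L. Anderson, A.~Delshams, M.~Gidea and P.~Roldan.
Effective shadowing of transition maps for a Hamiltonian saddle-center-center equilibrium.
arXiv:2610.16404, 2026.

\bibitem[Arn64]{Arn}
V.~I. Arnold.
Instability of dynamical systems with several degrees of freedom.
\emph{Soviet Math. Dokl.}, 5:581--585, 1964.

\bibitem[Bri75]{Bri}
M.~I. Brin.
Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature.
\emph{Funct. Anal. Appl.}, 9:8--16, 1975.

\bibitem[CG08]{CG}
J.~Cresson and C.~Guillet.
Hyperbolicity versus partial-hyperbolicity and the transversality-torsion phenomenon.
\emph{J. Differential Equations}, 244:2123--2132, 2008.

\bibitem[DLS08]{DLS}
A.~Delshams, R.~de~la Llave and T.~M. Seara.
Geometric properties of the scattering map of a normally hyperbolic invariant manifold.
\emph{Adv. Math.}, 217:1096--1153, 2008.

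\bibitem[Fen79]{Fen}
N.~Fenichel.
Geometric singular perturbation theory for ordinary differential equations.
\emph{J. Differential Equations}, 31:53--98, 1979.

\bibitem[GLS20]{GLS}
M.~Gidea, R.~de~la Llave and T.~M. Seara.
A general mechanism of diffusion in Hamiltonian systems: qualitative results.
\emph{Comm. Pure Appl. Math.}, 73:150--209, 2020.

\bibitem[GP]{GP}
M.~Guardia and J.~Paradela.
Partially hyperbolic dynamics in the 3-body problem.
Preprint.

\bibitem[GR94]{GR}
C.~Grotta Ragazzo.
Nonintegrability of some Hamiltonian systems, scattering and analytic continuation.
\emph{Comm. Math. Phys.}, 166:255--277, 1994.

\bibitem[KLDG05]{KLDG}
O.~Koltsova, L.~Lerman, A.~Delshams and P.~Guti\'errez.
Homoclinic orbits to invariant tori near a homoclinic orbit to center-center-saddle equilibrium.
\emph{Phys. D}, 201:268--290, 2005.

\bibitem[Ler91]{Ler}
L.~M. Lerman.
Hamiltonian systems with loops of a separatrix of a saddle-center.
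\emph{Selecta Math. Soviet.}, 10:297--306, 1991.

\bibitem[LL77]{LL}
L.~D. Landau and E.~M. Lifshitz.
\emph{Quantum Mechanics: Non-Relativistic Theory}.
Pergamon, third edition, 1977.

\bibitem[MHO92]{MHO}
A.~Mielke, P.~Holmes and O.~O'Reilly.
Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center.
\emph{J. Dynam. Differential Equations}, 4:95--126, 1992.

\bibitem[MP99]{MP}
J.~J. Morales-Ruiz and J.~M. Peris.
On a Galoisian approach to the splitting of separatrices.
\emph{Ann. Fac. Sci. Toulouse Math.}, 8:125--141, 1999.

\bibitem[NP12]{NP}
M.~Nassiri and E.~R. Pujals.
Robust transitivity in Hamiltonian dynamics.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 45:191--239, 2012.

\bibitem[Par26]{Par}
J.~Paradela.
Robustly transitive behavior in symplectic dynamics.
arXiv:2605.15922, 2026.

\bibitem[SSTC98]{SSTC}
L.~P. Shilnikov, A.~L. Shilnikov, D.~V. Turaev and L.~O. Chua.
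\emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}.
World Scientific, 1998.

\bibitem[SZ92]{SZ}
D.~Salamon and E.~Zehnder.
Morse theory for periodic solutions of Hamiltonian systems and the Maslov index.
\emph{Comm. Pure Appl. Math.}, 45:1303--1360, 1992.

\bibitem[Woj85]{Woj}
M.~Wojtkowski.
Invariant families of cones and Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 5:145--161, 1985.

\bibitem[Yag01]{Yag01}
K.~Yagasaki.
Homoclinic and heteroclinic behavior in an infinite-degree-of-freedom Hamiltonian system: chaotic free vibrations of an undamped, buckled beam.
\emph{Phys. Lett. A}, 285:55--62, 2001.

\bibitem[Yag05]{Yag}
K.~Yagasaki.
Homoclinic and heteroclinic orbits to invariant tori in multi-degree-of-freedom Hamiltonian systems with saddle-centres.
\emph{Nonlinearity}, 18:1331--1350, 2005.

\end{thebibliography}

\end{document}
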